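\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Rigidity matroids and their linear algebraic duals]{Short proofs for rigidity matroids and their linear algebraic duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brakensiek, Dhar, Gao, Gopi, and Larson showed that three rigidity matroids are dual to the matroids of symmetric, wedge, and tensor products of generic vectors. We prove the three dualities with one observation: a stress is a bilinear form that descends to a quotient. We also give short, self-contained proofs of the theorems that they derive from the duality. One uncrossing step replaces their case analysis of tensor matroids with a factor of rank at most three. A pole of a determinant replaces tropical geometry in the description of the correctable patterns of an $(m,n,2,2)$ maximally recoverable tensor code.
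\end{abstract}

\maketitle

\section{Introduction}

The rigidity of a generic framework is decided by the rank of a matrix with one column for each edge of its graph. The linear relations among these columns, called \emph{stresses}, define a matroid on the edges. This matroid is understood in the plane but not in higher dimensions; see \cite{CJJT} for a survey. We study three of its relatives: the \emph{symmetric matrix completion matroid} $\mathcal{S}_n(d)$, the \emph{hyperconnectivity matroid} $\mathcal{H}_n(d)$ of Kalai \cite{Kalai}, and the \emph{bipartite rigidity matroid} $\mathcal{B}_{m,n}(a,b)$ of Kalai, Nevo, and Novik \cite{KNN}. Their definitions are recalled in Section~\ref{ssec:rigidity}. A superscript $p$ means that the defining matrix is read in characteristic $p$, and it is omitted when $p=0$.

Multilinear algebra supplies three more matroids. Take generic vectors $u_1,\dots,u_m$ and $v_1,\dots,v_n$ in spaces $U$ and $V$ of dimensions $s\le m$ and $r\le n$, in characteristic $p\ge0$. The products $v_iv_j\in\Sym^2V$ for $i\le j$ represent the \emph{symmetric power matroid} $\mathrm{S}_n(r,p)$. The products $v_i\wedge v_j\in\wedge^2V$ for $i<j$ represent the \emph{wedge power matroid} $\mathrm{W}_n(r,p)$, and the products $u_i\otimes v_j\in U\otimes V$ represent the \emph{tensor matroid} $\mathrm{T}_{m,n}(s,r,p)$. The main theorem of Brakensiek, Dhar, Gao, Gopi, and Larson matches the two lists. It is stated there for $p=0$.

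\begin{theorem}[{\cite[Theorem 1.1]{BDGGL}}]\label{thm:dual}
Let $0\le d\le n$, $0\le a\le m$, and $0\le b\le n$. For every characteristic $p$:
\begin{enumerate}
\item the dual of $\mathcal{S}^p_n(d)$ is $\mathrm{S}_n(n-d,p)$;
\item the dual of $\mathcal{H}^p_n(d)$ is $\mathrm{W}_n(n-d,p)$;
\item the dual of $\mathcal{B}^p_{m,n}(a,b)$ is $\mathrm{T}_{m,n}(m-a,n-b,p)$.
\end{enumerate}
\end{theorem}

The original proof is not long, but it treats the three parts separately. Each part identifies the row space of a rigidity matrix with an orthogonal complement, which takes an inner product and the surjectivity of a multiplication map. We work with the kernel instead. All three kernels are cut out by the same equations, and the theorem becomes the universal property of a quotient space. No inner product, spanning set for a complement, or rank formula is needed. The underlying description of stresses has precedents: for bar frameworks it is Alfakih's formula for stress matrices in terms of Gale matrices \cite[Section 2.3]{Alfakih}, and the bipartite stress equations appear in matrix form in \cite[Section 2]{TyomkynMax}.

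\subsubsection*{Applications to tensor codes.}
An erasure pattern is correctable by an $(m,n,a,b)$ maximally recoverable tensor code \cite{GHK} of characteristic $p$ when its complement spans $\mathrm{T}_{m,n}(m-a,n-b,p)$, that is, when it is independent in $\mathcal{B}^p_{m,n}(a,b)$. Most of the work in \cite{BDGGL} goes into describing these patterns, and this is where our proofs save the most.

\begin{theorem}[{\cite[Theorem 1.2]{BDGGL}}]\label{thm:alg}
For $m-a\le3$, the rank function of $\mathcal{B}_{m,n}(a,b)$ can be computed deterministically in time polynomial in $m+n$.
\end{theorem}

The proof in \cite{BDGGL} describes $\mathrm{T}_{m,n}(s,r,p)$ for $s=1,2,3$ in turn, with a six-case induction for $s=3$. B\'erczi et al.\ \cite{BGILPS} later constructed a freest tensor product of any rank $3$ matroid with a uniform matroid, which includes this matroid as a special case. We show that for $s\le3$ independence is decided by one dimension count for each subspace of $U$. Counts of this kind underlie the one-sided test of Brakensiek, Chen, Dhar, and Zhang \cite{BCDZ}. Splitting along a tight constraint, as we do, goes back to the Halmos--Vaughan proof of Hall's theorem \cite{HV} and is also used in \cite{BDGGL}. The step that removes the case analysis is to realize uncrossing, a standard device of combinatorial optimization, as a degeneration. It also works for $s=4$.

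A circuit $C$ of $\mathcal{B}^p_{m,n}(a,b)$ is a \emph{Laman circuit} if $|C|>a|J|+b|I|-ab$, where $I\times J$ is the smallest rectangle containing $C$.

\begin{theorem}[{\cite[Corollary 1.5]{BDGGL} for $p=0$}]\label{thm:laman}
Every circuit of $\mathcal{B}^p_{m,n}(a,b)$ is a Laman circuit if and only if $\min(a,b)\le1$ or $\min(m-a,n-b)\le2$.
\end{theorem}

The case $\min(a,b)=1$ is due to Whiteley \cite{Whiteley} and to Gopalan et al.\ \cite{GHK}; see \cite{DLLM} for a recent proof of Whiteley's theorem. We obtain it together with the other cases by differentiating a generic relation, a familiar idea from Terracini's lemma.

\begin{theorem}[{\cite[Theorem 1.6]{BDGGL}}]\label{thm:char}
The matroid $\mathrm{T}_{m,n}(s,r,p)$ does not depend on $p$ if $s\le3$, if $m-s\le1$, or if $m-s=n-r=2$.
\end{theorem}

The last case follows from the next theorem. A cycle in a directed graph is \emph{alternating} if each of its vertices is a source or a sink of the cycle.

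\begin{theorem}[\cite{Bernstein} for $p=0$, \cite{BDGGL} for $p>0$]\label{thm:bernstein}
The independent sets of $\mathcal{B}^p_{m,n}(2,2)$ are the bipartite graphs that have an acyclic orientation without alternating cycles.
\end{theorem}

Elementary proofs that such an orientation is sufficient are given in \cite{BDGGL} and, for hyperconnectivity, in \cite{TyomkynPlane}. For necessity, \cite{BDGGL} and the survey \cite{BG} rely on Bernstein's tropical argument. We prove both directions at once by taking residues.

Apart from basic linear algebra and matroid theory \cite{Oxley}, the only outside result we use is the Jacobian criterion.

\section{Rigidity matroids and duality}

Let $\F$ be the prime field of characteristic $p$. A collection of vectors or matrices over an extension $K$ of $\F$ is \emph{generic} if its entries are algebraically independent over $\F$. Each matroid below is determined by which of certain integer polynomials in these entries vanish, so all generic choices give the same matroid.

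\subsection{Rigidity matroids}\label{ssec:rigidity}

Let $X$ and $Y$ be generic matrices of sizes $m\times a$ and $n\times b$, with rows $x_i$ and $y_j$. In the two square cases, $\mathcal{S}$ and $\mathcal{H}$, we instead take $m=n$, $a=b=d$, and $X=Y$. Each rigidity matroid is the column matroid of a matrix with one block of rows for each vertex. Its nonzero blocks are as follows.
\begin{itemize}
\item For $\mathcal{B}^p_{m,n}(a,b)$, column $(i,j)\in[m]\times[n]$ has $y_j$ at the left vertex $i$ and $x_i$ at the right vertex $j$.
\item For $\mathcal{H}^p_n(d)$, column $(i,j)$ with $i<j$ has $y_j$ at $i$ and $-y_i$ at $j$.
\item For $\mathcal{S}^p_n(d)$, column $(i,j)$ with $i<j$ has $y_j$ at $i$ and $y_i$ at $j$, and column $(i,i)$ has $y_i$ at $i$.
\end{itemize}

The matroid $\mathcal{S}_n(d)$ is usually defined by algebraic independence of the entries of a complex symmetric matrix of rank at most $d$. The two definitions agree. Indeed, these matrices are the products $YY^t$, with entries $y_i\cdot y_j$. By the Jacobian criterion \cite[Section 26]{Matsumura}, complex polynomials are algebraically independent if and only if their gradients are linearly independent over the field of rational functions. The gradient of $y_i\cdot y_j$ is column $(i,j)$ above, doubled if $i=j$.

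Record the coefficients of a linear combination of columns in a matrix $\Omega$. We take $\Omega$ to be arbitrary for $\mathcal{B}$, symmetric for $\mathcal{S}$, and alternating (skew-symmetric with zero diagonal) for $\mathcal{H}$. The blocks of the combination are the rows of $\Omega Y$ and, for $\mathcal{B}$, the columns of $X^t\Omega$. So in all three cases the combination is zero exactly when
\begin{equation}\label{eq:stress}
X^t\Omega=0\qquad\text{and}\qquad\Omega Y=0,
\end{equation}
the two equations being equivalent in the square cases. Such an $\Omega$ is a \emph{stress}. A set is independent if and only if it supports no nonzero stress.

\subsection{Linear algebraic matroids}

We choose the $v_j$ so that the columns of $Y$ span their relations. Take generic matrices $A,\Gamma,\Lambda$ of sizes $(n-b)\times b$, $b\times b$, and $(n-b)\times(n-b)$, and set
\[
Y=\begin{pmatrix}\mathrm{Id}\\ A\end{pmatrix}\Gamma,
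\qquad
(v_1\ \cdots\ v_n)=\Lambda\begin{pmatrix}-A&\mathrm{Id}\end{pmatrix}.
\]
The entries of $Y$ generate $\F(A,\Gamma)$, and their number is its transcendence degree, so $Y$ is generic. Likewise the $v_j$ are generic. The map $e_j\mapsto v_j$ identifies $V=K^{n-b}$ with $K^n/\im Y$. With new indeterminates we obtain $X$ and the $u_i$ in the same way, so that $U=K^m/\im X$. In the square cases, put $U=V$ and $u_i=v_i$.

\subsection{Dualities}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
View $\Omega$ as a bilinear form on $K^m\times K^n$. Equations \eqref{eq:stress} say that it vanishes on $\im X\times K^n$ and on $K^m\times\im Y$, that is, it descends to $U\times V$. Symmetric, alternating, and arbitrary forms on $U\times V$ are the linear functionals on $\Sym^2V$, $\wedge^2V$, and $U\otimes V$, respectively. So stresses correspond bijectively to these functionals, and $\Omega_{ij}$ is the value of the functional on the product of $u_i$ and $v_j$.

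A set $F$ therefore supports no nonzero stress if and only if no nonzero functional kills all the products indexed by its complement. Thus $F$ is independent in the rigidity matroid if and only if its complement spans the linear algebraic matroid, which is the asserted duality.
\end{proof}

\begin{example}
Take $n=2$ and $d=1$ in part (1). We may identify $V$ with $K$ so that $v_1=y_2$ and $v_2=-y_1$. The stresses are the multiples of
\[
\begin{pmatrix}v_1^2&v_1v_2\\ v_1v_2&v_2^2\end{pmatrix}
=\begin{pmatrix}y_2^2&-y_1y_2\\-y_1y_2&y_1^2\end{pmatrix}.
\]
So $\mathrm{S}_2(1,0)$ has three parallel elements, and they form the only circuit of $\mathcal{S}_2(1)$.
\end{example}

\section{Bipartite rigidity for small $m-a$}

In this section we describe $\mathrm{T}_{m,n}(s,r,p)$ for $s\le3$, and then prove Theorems~\ref{thm:alg} and~\ref{thm:laman}.

\subsection{Uncrossing}

Let $L_1,\dots,L_n$ be subspaces of a vector space $U$ over an infinite field $K$. Call $v=(v_1,\dots,v_n)\in(K^r)^n$ \emph{good} if $\sum_jw_j\otimes v_j=0$ with $w_j\in L_j$ forces every $w_j$ to vanish. Equivalently, $\sum_jL_j\otimes v_j$ has dimension $\sum_j\dim L_j$. This is a Zariski open condition on $v$.

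\begin{proposition}\label{prop:uncross}
Suppose that $\dim U\le3$. A good tuple exists if and only if
\begin{equation}\label{eq:count}
f(W):=\sum_{j=1}^n\dim(L_j\cap W)\le r\dim W\qquad\text{for every subspace }W\subseteq U.
\end{equation}
\end{proposition}

\begin{proof}
A good tuple embeds $\bigoplus_j(L_j\cap W)$ in $W\otimes K^r$, so \eqref{eq:count} is necessary. For sufficiency, fix $n$ and $r$. We induct on $\dim U$ and then downward on the bounded quantity $\sum_j(\dim L_j)^2$.

\smallskip
\noindent\textbf{Case 1, the $L_j$ form a chain.} Discard those that are zero. If any remain, they share a one-dimensional subspace, so by \eqref{eq:count} there are at most $r$ of them. Choose the corresponding $v_j$ to be linearly independent.

\smallskip
\noindent\textbf{Case 2, \eqref{eq:count} is tight for some $W\ne0,U$.} The subspaces $L_j\cap W$ of $W$ satisfy \eqref{eq:count}. So do the images of the $L_j$ in $U/W$, since their count at $W'/W$ is $f(W')-f(W)\le r\dim(W'/W)$. By induction and openness, one tuple is good for both families. If $\sum_jw_j\otimes v_j=0$ with $w_j\in L_j$, then the second family shows that every $w_j$ lies in $W$, and the first shows that every $w_j$ is zero.

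\smallskip
\noindent\textbf{Case 3, neither of the above.} Say that $L_1$ and $L_2$ are incomparable, and replace them by
\[
L_1'=L_1+L_2,\qquad L_2'=L_1\cap L_2.
\]
This preserves $f(U)$ and increases $\sum_j(\dim L_j)^2$. The codimensions of $L_1$ and $L_2$ in $L_1'$ add up to $\dim L_1'-\dim L_2'\le3$, so we may assume that $L_1$ has codimension one. As $L_2'\subseteq L_2$, each $f(W)$ grows by at most one. Since we are not in Case 2, the new family satisfies \eqref{eq:count}. By induction it has a good tuple $v$.

Write $L_2=L_2'\oplus N$, so that $L_1'=L_1\oplus N$. For $t\in K$, the space
\[
L_1\otimes v_1+N\otimes(v_1+tv_2)+L_2'\otimes v_2+\sum_{j\ge3}L_j\otimes v_j
\]
is spanned by $f(U)$ vectors that depend polynomially on $t$. They are independent at $t=0$, and hence at some $t\ne0$. For this $t$, replacing $L_2'\otimes v_2$ by $L_2'\otimes(v_1+tv_2)$ does not change the space, because $L_2'\subseteq L_1$. So $(v_1,v_1+tv_2,v_3,\dots,v_n)$ is good for the original family.
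\end{proof}

\subsection{The case $s\le3$}

We now read off the inequalities of \cite[Sections 3.1--3.3]{BDGGL}. For $E\subseteq[m]\times[n]$, let $B_j=\{i:(i,j)\in E\}$. Let $n_\ell$, $c_i$, and $c_{ik}$ be the numbers of $j$ with $|B_j|=\ell$, with $B_j=\{i\}$, and with $B_j=\{i,k\}$, respectively.

\begin{proposition}\label{prop:explicit}
Let $s\le3$. Then $E$ is independent in $\mathrm{T}_{m,n}(s,r,p)$ if and only if $|B_j|\le s$ for all $j$, $|E|\le sr$, and the following hold for all choices of distinct indices in $[m]$:
\begin{align}
n_2+c_i&\le r&&\text{if }s=2,\label{eq:two}\\
n_3+c_i+\textstyle\sum_{k\ne i}c_{ik}&\le r&&\text{if }s=3,\label{eq:vertex}\\
n_3+c_{ik}+c_{i'k'}&\le r&&\text{if }s=3,\label{eq:cross}\\
2n_3+n_2+c_i+c_k+c_{ik}&\le2r&&\text{if }s=3.\label{eq:line}
\end{align}
\end{proposition}

\begin{proof}
The condition $|B_j|\le s$ is necessary, so assume it. Let $K$ be an infinite field containing the coordinates of the $u_i$, and let $L_j$ have basis $\{u_i:i\in B_j\}$. By openness, $E$ is independent if and only if a good tuple exists. By Proposition~\ref{prop:uncross}, it remains to maximize $f$ over the subspaces of each dimension. We have $f(U)=|E|$, and we use projective language for the other subspaces.

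If $s=2$, then $f$ is $n_2+c_i$ at the point $u_i$ and $n_2$ at all other points. This gives \eqref{eq:two}.

Let $s=3$. In every characteristic, no three $u_i$ are collinear, and no three lines $u_iu_k$ with disjoint pairs of indices are concurrent. For the second claim, note that the third pair can be chosen to span a line that avoids the intersection of the first two. The point $u_i$ gives \eqref{eq:vertex}. Any other point lies on at most two of the lines $u_iu_k$. The points on two such lines give \eqref{eq:cross}, and at the remaining points $f$ is at most some $f(u_i)$.

Finally, if $W$ is a line, then $f(W)$ is $2n_3+n_2$ plus the number of $j$ with $0\ne L_j\subseteq W$. Since $W$ contains at most two of the $u_i$, the maximum is attained at a line $u_iu_k$. This gives \eqref{eq:line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Put $s=m-a$ and $r=n-b$. Proposition~\ref{prop:explicit} tests independence in $\mathrm{T}_{m,n}(s,r,0)$ in polynomial time, so the greedy algorithm computes its rank function $\rho$. By Theorem~\ref{thm:dual}, a set $F$ with complement $F^c$ has rank $|F|-sr+\rho(F^c)$ in $\mathcal{B}_{m,n}(a,b)$.
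\end{proof}

\subsection{Laman circuits}

Work over $K=\F(X,Y)$. Let $C$ be a circuit of $\mathcal{B}^p_{m,n}(a,b)$, let $I\times J$ be the smallest rectangle containing it, and let $\Omega$ be its stress, which is unique up to scaling. Any $a$ of the $x_i$ are independent. So \eqref{eq:stress} shows that each nonzero column of $\Omega$ has more than $a$ nonzero entries, that $|I|>a$, and that $\rank\Omega\le|I|-a$. Similarly, $|J|>b$.

\begin{lemma}\label{lem:diff}
We have $|C|>a|J|+b\rank\Omega$.
\end{lemma}

\begin{proof}
Let $Z$ be the space of matrices $\Omega'$ supported on $C$ with $X^t\Omega'=0$. This imposes $a$ independent conditions on each column in $J$, so $\dim Z=|C|-a|J|$. The linear map $\Omega'\mapsto\Omega'Y$ on $Z$ has $\Omega$ in its kernel.

Let $\partial$ be the derivative with respect to the $(j,k)$ entry of $Y$. Differentiating \eqref{eq:stress} gives $\partial\Omega\in Z$ and $(\partial\Omega)Y=-\Omega\,\partial Y$. The matrix $\Omega\,\partial Y$ has the $j$th column of $\Omega$ as its $k$th column and is zero elsewhere. As $j$ and $k$ vary, these matrices span a subspace of the image of dimension $b\rank\Omega$. Hence $\dim Z>b\rank\Omega$.
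\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laman}]
If $\rank\Omega=|I|-a$, then $C$ is a Laman circuit by Lemma~\ref{lem:diff}. If $\rank\Omega=1$, then $C=I\times J$, whose size exceeds $a|J|+b|I|-ab$ by $(|I|-a)(|J|-b)>0$. So $C$ is again a Laman circuit.

When $m-a\le2$, there is no other possible rank. When $a=0$, each row of $\Omega$ is a stress by itself, so the rank is $1$. Let $a=1$, and let $(\lambda_i)_{i\in I}$ be a relation among the nonzero rows of $\Omega$. Multiplying row $i$ by $\lambda_i/x_i$ gives a stress supported on $C$, so $\lambda_i/x_i$ does not depend on $i$. Thus $\rank\Omega=|I|-1$. Transposing handles $b\le1$ and $n-b\le2$.

Conversely, suppose that $2\le a\le m-3$ and $2\le b\le n-3$. We use the example of \cite{KNN,HPYW}. Restricting to a rectangle, we may assume that $m=a+3$ and $n=b+3$. Let
\[
E=\{1,2\}^2\cup\{3,4\}^2\cup\{(5,5)\}.
\]
Choose nonzero $u\in\langle u_1,u_2\rangle\cap\langle u_3,u_4\rangle$ and $v\in\langle v_1,v_2\rangle\cap\langle v_3,v_4\rangle$. Then $u\otimes v$ lies in the span of each $2\times2$ block, so the nine elements of $E$ do not span $\mathrm{T}_{m,n}(3,3,p)$. By Theorem~\ref{thm:dual}, the complement of $E$ contains a circuit $C$.

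The rectangle $I\times J$ of $C$ omits $\alpha\le2$ rows and $\beta\le2$ columns. So it contains at least $9-2\alpha-2\beta\ge(3-\alpha)(3-\beta)=(|I|-a)(|J|-b)$ elements of $E$. Hence $|C|\le a|J|+b|I|-ab$, and $C$ is not a Laman circuit.
\end{proof}

\subsection{The case $s=4$}

This subsection is not used elsewhere. Section 3.5 of \cite{BDGGL} describes an obstacle to extending the induction there to $s=4$. Uncrossing does extend.

\begin{proposition}
Proposition~\ref{prop:uncross} also holds when $\dim U=4$.
\end{proposition}

\begin{proof}
The dimension was used only to check that the new family in Case 3 satisfies \eqref{eq:count}. That check still works for some incomparable pair, unless every incomparable pair consists of complementary two-dimensional subspaces. Assume this, and let $L_1,L_2$ be such a pair. No subspace of odd dimension is comparable to both, so every $\dim L_j$ is even.

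Replacing $(L_1,L_2)$ by $(U,0)$ raises $f(W)$ by at most one, unless $\dim W=2$ and $W\cap L_1=W\cap L_2=0$. For such $W$ the increase is two, so we need $f(W)\le2r-2$. If $W$ is one of the $L_j$, then every term of $f(W)$ is even, and $f(W)<2r$ suffices. Otherwise $\dim(L_j\cap W)\le\frac12\dim L_j$ for all $j$, with a gap of one for $j=1,2$. Then $f(W)\le\frac12f(U)-2\le2r-2$.
\end{proof}

We do not reduce this criterion to an explicit list of inequalities, and we make no claim about its dependence on $p$.

\section{Independence of the characteristic}

We now prove Theorems~\ref{thm:bernstein} and~\ref{thm:char}. Let $G$ be a bipartite graph, and write $j\sim i$ for adjacency. Both sides of Theorem~\ref{thm:bernstein} can be checked on components, so assume that $G$ is connected.

When $a=b=2$, each vertex $i$ carries a generic vector $z_i\in K^2$, namely a row of $X$ or $Y$. For a left vertex $i$ and a right vertex $j$, put $\Omega_{ji}=-\Omega_{ij}$. Then \eqref{eq:stress} says that $\sum_{j\sim i}\Omega_{ij}z_j=0$ at every vertex $i$. Rescaling each $z_i$ by $\lambda_i$ and each $\Omega_{ij}$ by $(\lambda_i\lambda_j)^{-1}$ preserves these equations, so we may take $z_i=(1,t_i)$ with the $t_i$ indeterminates. In terms of $\omega_{ij}=\omega_{ji}=(t_i-t_j)\Omega_{ij}$, the equations become
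\[
\sum_{j\sim i}\omega_{ij}=0,\qquad\sum_{j\sim i}\frac{\omega_{ij}}{t_i-t_j}=0.
\]
Let $e_{ij}=e_{ji}$ be the standard basis of $K^{E(G)}$. Then $G$ is independent if and only if the matrix $M$ with rows
\[
D_i=\sum_{j\sim i}e_{ij},\qquad R_i=\sum_{j\sim i}\frac{e_{ij}}{t_i-t_j}
\]
has rank $|E(G)|$.

We will make the $t_i$ collide one at a time. Let $\sigma$ be a nonempty sequence of distinct vertices, and let $t$ denote the variable of its last vertex. Regard the vertices outside $\sigma$ as coming after those in $\sigma$. Let $P_i$ be the sum of the $e_{ij}$ over the neighbors $j\in\sigma$ that come before $i$. Define $M_\sigma$ from $M$ by replacing $R_i$ with $P_i$ for $i\in\sigma$, and with
\[
R_i^\sigma=\frac{P_i}{t_i-t}+Q_i,\qquad\text{where }Q_i=\sum_{j\sim i,\ j\notin\sigma}\frac{e_{ij}}{t_i-t_j},
\]
for $i\notin\sigma$. Write $\sigma i$ for $\sigma$ followed by $i$.

\begin{lemma}\label{lem:pole}
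If $\sigma$ omits some vertex, then $\rank M_\sigma=\max_{i\notin\sigma}\rank M_{\sigma i}$.
\end{lemma}

\begin{proof}
We obtain $M_{\sigma i}$ from $M_\sigma$ by multiplying the row $R_i^\sigma$ by $t_i-t$ and then setting $t=t_i$. This cannot increase the rank.

The rows $R_i^\sigma$ are linearly independent. Indeed, suppose that $\sum_{i\notin\sigma}\lambda_iR_i^\sigma=0$, and put $\lambda_i=0$ for $i\in\sigma$. The coefficient of $e_{ij}$ shows that $\lambda_i=\lambda_j$ for every edge $ij$, and $G$ is connected. So $M_\sigma$ has a nonzero minor $\Delta$ of size $\rank M_\sigma$ that uses all of these rows.

As a function of $t$, the minor $\Delta$ has at most simple poles, located among the $t_i$ with $i\notin\sigma$. It vanishes at $t=\infty$, because $\sum_{i\notin\sigma}Q_i=0$. Being nonzero, it must have a pole at some $t=t_i$. The value of $(t_i-t)\Delta$ there is a nonzero minor of $M_{\sigma i}$ of the same size.
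\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bernstein}]
If $\sigma$ is a single vertex, then $M_\sigma$ is $M$ with one row $R_i$ replaced by zero. This does not change the rank, as $\sum_iR_i=0$. By Lemma~\ref{lem:pole}, $\rank M$ is the maximum of $\rank M_\sigma$ over all orderings $\sigma$ of the whole vertex set.

Given such an ordering, direct each edge toward its later end. Every acyclic orientation arises in this way. Split each vertex $i$ into a source $i^+$, which keeps its outgoing edges, and a sink $i^-$, which keeps its incoming edges. The rows $D_i-P_i$ and $P_i$ form the incidence matrix of the resulting bipartite graph $G_\sigma$. Over any field, its columns are independent if and only if $G_\sigma$ is a forest.

A cycle of $G_\sigma$ alternates between sources and sinks, and also between the two sides of $G$, so it cannot contain both $i^+$ and $i^-$. Hence the cycles of $G_\sigma$ are exactly the alternating cycles of the orientation.
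\end{proof}

\begin{remark}
For full orderings $\sigma$, the graphs $G_\sigma$ are those that Bernstein \cite{Bernstein} obtains from caterpillar trees. Expansions over orderings by partial fractions are also familiar from scattering amplitudes \cite{ABCPT}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
For $s\le3$, use Proposition~\ref{prop:explicit}. In the other cases it suffices, by Theorem~\ref{thm:dual}, to describe $\mathcal{B}^p_{m,n}(a,b)$ without reference to $p$, where $a=m-s$ and $b=n-r$. Theorem~\ref{thm:bernstein} does this for $a=b=2$.

Let $a\le1$. By Theorem~\ref{thm:dual}, a rectangle $I\times J$ with $|I|\ge a$ and $|J|\ge b$ has rank $a|J|+b|I|-ab$. So a set with more than this many elements in some such rectangle is dependent. By Theorem~\ref{thm:laman}, every dependent set is of this kind.
\end{proof}

\begin{thebibliography}{BDGGL26}

\bibitem[Alf15]{Alfakih}
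A.~Y. Alfakih, \emph{Universal rigidity of bar frameworks via the geometry of spectrahedra}, arXiv:1504.00578.

\bibitem[ABCPT15]{ABCPT}
N.~Arkani-Hamed, J.~Bourjaily, F.~Cachazo, A.~Postnikov, and J.~Trnka, \emph{On-shell structures of MHV amplitudes beyond the planar limit}, J. High Energy Phys. (2015), no.~6, 179.

\bibitem[BGI$^+$25]{BGILPS}
K.~B\'erczi, B.~Geh\'er, A.~Imolay, L.~Lov\'asz, C.~Padr\'o, and T.~Schwarcz, \emph{Interaction between skew-representability, tensor products, extension properties, and rank inequalities}, arXiv:2507.10709.

\bibitem[Ber17]{Bernstein}
D.~I. Bernstein, \emph{Completion of tree metrics and rank 2 matrices}, Linear Algebra Appl. \textbf{533} (2017), 1--13.

\bibitem[BCDZ25]{BCDZ}
J.~Brakensiek, Y.~Chen, M.~Dhar, and Z.~Zhang, \emph{From random to explicit via subspace designs with applications to local properties and matroids}, arXiv:2510.13777.

\bibitem[BDGGL26]{BDGGL}
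J.~Brakensiek, M.~Dhar, J.~Gao, S.~Gopi, and M.~Larson, \emph{Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes}, Combinatorica \textbf{46} (2026); arXiv:2405.00778.

\bibitem[BG26]{BG}
J.~Brakensiek and V.~Guruswami, \emph{Maximal recoverability: a nexus of coding theory}, arXiv:2602.22042.

\bibitem[CJJT25]{CJJT}
J.~Cruickshank, B.~Jackson, T.~Jord\'an, and S.~Tanigawa, \emph{Rigidity of graphs and frameworks: a matroid theoretic approach}, arXiv:2508.11636.

\bibitem[DLLM26]{DLLM}
S.~Dewar, E.~Liwski, S.~Lundqvist, and F.~Mohammadi, \emph{Matroid liftability and Oxley--Wang derived matroids, with connections to scene analysis}, arXiv:2610.01854.

\bibitem[GHK$^+$17]{GHK}
P.~Gopalan, G.~Hu, S.~Kopparty, S.~Saraf, C.~Wang, and S.~Yekhanin, \emph{Maximally recoverable codes for grid-like topologies}, Proc. 28th ACM--SIAM Symposium on Discrete Algorithms, 2017, 2092--2108.

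\bibitem[HV50]{HV}
P.~R. Halmos and H.~E. Vaughan, \emph{The marriage problem}, Amer. J. Math. \textbf{72} (1950), 214--215.

\bibitem[HPYW21]{HPYW}
L.~Holzbaur, S.~Puchinger, E.~Yaakobi, and A.~Wachter-Zeh, \emph{Correctable erasure patterns in product topologies}, IEEE Int. Symp. Inform. Theory, 2021, 2054--2059.

\bibitem[Kal85]{Kalai}
G.~Kalai, \emph{Hyperconnectivity of graphs}, Graphs Combin. \textbf{1} (1985), 65--79.

\bibitem[KNN16]{KNN}
G.~Kalai, E.~Nevo, and I.~Novik, \emph{Bipartite rigidity}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5515--5545.

\bibitem[Mat86]{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Oxl11]{Oxley}
J.~Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.

\bibitem[Tyo26a]{TyomkynPlane}
M.~Tyomkyn, \emph{On plane rigidity matroids}, arXiv:2602.11892.

\bibitem[Tyo26b]{TyomkynMax}
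M.~Tyomkyn, \emph{Generic tensor products are not maximal}, arXiv:2610.37616.

\bibitem[Whi89]{Whiteley}
W.~Whiteley, \emph{A matroid on hypergraphs, with applications in scene analysis and geometry}, Discrete Comput. Geom. \textbf{4} (1989), 75--95.

\end{thebibliography}

\end{document}
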